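\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Wnp}{W_{\rm NP}}

\title{Nonperturbative finite temperature effects on the Chern-Simons term
induced by adjoint fermions in noncommutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective action induced by massive adjoint fermions on the Moyal plane is
studied at finite temperature, to all orders in an arbitrary, rapidly
decreasing $U(N)$ gauge field. We show that the nonplanar diagrams sum to the
logarithm of a Fredholm determinant, which is finite and invariant under large
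gauge transformations. At momentum transfer $p$ this action decays exponentially
in $\theta|p|$, at a rate governed by the Polyakov loop. For a fixed background
the rate grows like $\pi T$, which rules out the Fermi-Bose transmutation
reported in the literature. Bosonic behavior does appear when the Polyakov loop
has an eigenvalue $-1$. For every background without electric field we obtain the
parity odd action in closed form, and find that it is exactly planar. For
general time dependent backgrounds we compute its leading nonplanar term in
$1/\theta T^2$, with a bound on the remainder.

\medskip\noindent
{\sc Keywords:} Chern-Simons Theories, Non-Commutative Geometry, Thermal Field
Theory, Nonperturbative Effects
\end{abstract}

\section{Introduction}

Gauge theories on noncommutative spaces describe D-branes in a magnetic
background \cite{SW,DN} and have been put forward as models of the quantum Hall
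fluid \cite{Susskind}. Their most unusual properties come from the nonplanar
diagrams. There the Moyal phase cuts off the loop momentum at $1/\theta p$,
with $p$ the external momentum, and so ties the ultraviolet to the infrared
\cite{MVS}.

In $2+1$ dimensions even the $U(1)$ theory has large gauge transformations, and
these quantize the coefficient of the Chern-Simons (CS) term \cite{NP,BLP}. The
CS term induced by fermions at zero temperature is known on the plane
\cite{Chu,GS}, on the lattice \cite{NV} and on the torus \cite{Vtorus}. For
fundamental fermions it is planar, while adjoint fermions add a nonplanar piece.

In ordinary QED at finite temperature, the induced CS coefficient is multiplied
by $\tanh(\beta m/2)$ \cite{BDP}. Large gauge invariance is recovered only after
all orders in the field are summed. The sum has been carried out exactly in the
absence of an electric field \cite{DLL,DGS,FRS}, and in a derivative expansion
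for general fields \cite{Salcedo}. The noncommutative problem was taken up by
Chandrasekhar and Panigrahi \cite{CP}, who computed the parity odd part of the
static two-point function for adjoint fermions. They reported that its nonplanar
part grows linearly in $T$ for $\theta pT\gg1$, as a bosonic loop would. They also
observed that their result is not invariant under large gauge transformations,
and asked for a nonperturbative computation.

Several partial results on nonplanar actions go beyond the two-point function.
The leading infrared singularity has a gauge invariant completion by open Wilson
lines \cite{VR}. The photon loop in $3+1$ dimensions has been resummed at high
temperature for static, slowly varying spatial fields \cite{BDFPT}. The mixed
left-right terms of the heat kernel expansion are also known
\cite{Gayral,Vheat}. These results are perturbative or asymptotic, and we know
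of none that answers the question of \cite{CP}.

In this paper we answer it for $U(N)$ fields of any strength and any time
dependence. The nonplanar action is given by the determinant
(\ref{fredholm}) and is gauge invariant by itself. It obeys the exponential bound
(\ref{bound}), which excludes the linear growth in $T$ in both parity sectors. We
trace that growth to an incorrect expansion of the Fermi distribution. The parity
odd action is given exactly by (\ref{exact}) when the electric field vanishes.
In general its nonplanar part at high temperature is given by (\ref{highT}).

Section 2 sets up the operator formalism, revisits the vacuum polarization and
constructs the full effective action. Section 3 treats the dependence on the
temperature and on the Polyakov loop, and section 4 contains our conclusions. The
trace estimates used in the text are proved in the appendix.

\section{Adjoint fermions on noncommutative spaces}

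We work in Euclidean space, with $[x_1,x_2]=i\theta$, $\theta>0$, and a commuting
time $x_3=\tau$ of period $\beta=1/T$. Indices $i,j$ take the values $1,2$, and
$\tilde p_j=\theta p_i\epsilon_{ij}$. The Weyl correspondence turns $N\times N$
matrix functions on the plane into operators on
$\cH=L^2(\mathbb R)\otimes\mathbb C^N$. The star product becomes the operator
product, and
\begin{equation}
\int d^2x\,\tr f=2\pi\theta\,\Tr_\cH f,\qquad \partial_if=i[P_i,f],\qquad
P_i=\epsilon_{ij}x_j/\theta .
\end{equation}
Schwartz functions correspond to the algebra $\cS$ of operators whose matrix
elements decrease faster than any power in the basis of the oscillator
$\hat a=(x_1+ix_2)/\sqrt{2\theta}$ \cite{GGISV}. With
$\hat n=\hat a^\dagger\hat a$, a subset of $\cS$ is called bounded if each
seminorm $\|(1+\hat n)^sf(1+\hat n)^s\|$ is bounded on it.

A background is a smooth periodic family of Hermitian elements
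$A_\mu(\tau)\in\cS$, in which the coupling is absorbed. Its field strength is
$F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu-i[A_\mu,A_\nu]$, and the
operators $C_i=P_i-A_i$ satisfy
\begin{equation}\label{CC}
[C_1,C_2]=i\Big(\frac1\theta+F_{12}\Big),\qquad
\partial_\tau C_i-i[A_3,C_i]=-F_{3i}.
\end{equation}
Gauge transformations act by
$A_\mu\to UA_\mu U^{-1}+iU\partial_\mu U^{-1}$, where $U(\tau)$ is smooth,
periodic and unitary, with $U-1\in\cS$. The transformation is large if
$\det U(\tau)$ winds around the origin \cite{NP}. An example is
$e^{2\pi iT\tau Q}$, with $Q\in\cS$ a nonzero projector.

The fermion is a square integrable two component spinor with values in
$\cH\otimes\overline\cH$. It is antiperiodic in $\tau$, with frequencies
$\omega_n=(2n+1)\pi T$. Write $L(f)\psi=f\psi$ and $R(f)\psi=\psi f$, and take the
Pauli matrices as gamma matrices. The Dirac operator is
\begin{equation}
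\begin{gathered}
D=m+iH=D_0+V_L+V_R,\qquad H=\sigma_\mu\Pi_\mu+\sigma_ik_i,\\
\Pi_\mu=-i\partial_\mu-L(A_\mu)+R(A_\mu),\qquad
V_L=-i\sigma_\mu L(A_\mu),\qquad V_R=i\sigma_\mu R(A_\mu).
\end{gathered}
\end{equation}
The constant vector $k$ is auxiliary, and the physical theory has $k=0$. For real
$k$ the operator $H$ is self-adjoint. We take $m>0$. Reversing the sign of the
masses conjugates the effective action $W=-\log\det D$, so that its parity odd
part is $W_{\rm odd}=i\im W$. For a Majorana fermion $W$ is to be halved.

To separate planar from nonplanar diagrams, we switch the left and the right
couplings on independently. Any quantity $X$ then has four versions,
$X_{LR},X_L,X_R,X_0$, labelled by the couplings that are present. Diagrams in
which only one coupling occurs are planar. The remaining ones are selected by
\begin{equation}
\Delta X=X_{LR}-X_L-X_R+X_0 .
\end{equation}
The propagator is denoted by $S=D^{-1}$.

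\subsection{Vacuum polarization in the odd parity sector}

The quadratic part of $W$ is $\frac12\Tr[S_0(V_L+V_R)]^2$. In the mixed term, the
two Moyal phases combine into $e^{-i\tilde p\cdot l}$, where $l$ is the loop
momentum. The part of the spinor trace that is odd in $m$ equals
$2m\epsilon_{\mu\nu\rho}p_\rho$. Hence, before regulators are added,
\begin{multline}\label{twopoint}
W_{\rm odd}=2m\,T\sum_{p_3}\int\frac{d^2p}{(2\pi)^2}\,
\epsilon_{\mu\nu\rho}p_\rho\Big[I(p,\tilde p)\,\tr A_\mu(p)\,\tr A_\nu(-p)\\
-N\,I(p,0)\,\tr\big(A_\mu(p)A_\nu(-p)\big)\Big]+O(A^3),
\end{multline}
where, with $l_3=\omega_n$,
\begin{equation}
I(p,r)=T\sum_n\int\frac{d^2l}{(2\pi)^2}\,
\frac{e^{-ir\cdot l}}{(l^2+m^2)((l+p)^2+m^2)} .
\end{equation}
Consider the static case $p_3=0$. Introduce a Feynman parameter, put
$M^2=m^2+x(1-x)p^2$ and $M_n^2=M^2+\omega_n^2$, and use (\ref{integrals}). Poisson
summation then gives two equivalent forms,
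\begin{equation}\label{Istatic}
I(p,\tilde p)=\int_0^1\frac{dx}{8\pi M}\sum_{w\in\mathbb Z}(-1)^w
e^{-M\sqrt{\tilde p^2+w^2\beta^2}}
=\frac{T|\tilde p|}{4\pi}\sum_n\int_0^1dx\,\frac{K_1(|\tilde p|M_n)}{M_n}.
\end{equation}

{\bf For $p\to0$}, the first form gives $I=\tanh(\beta m/2)/8\pi m$. The planar
and nonplanar terms then cancel in the $U(1)$ theory, as found in \cite{CP}.

{\bf For $T\to\infty$} at fixed $m$, $\theta$ and $p\neq0$, the frequencies
$\pm\pi T$ dominate the second form, and
\begin{equation}\label{Idecay}
I(p,\tilde p)=\frac1{2\pi^2}\sqrt{\frac{|\tilde p|}{2T}}\;
e^{-\pi T|\tilde p|}\,\big(1+O(1/T)\big).
\end{equation}
This differs from the linear growth in \cite{CP}. Their equation (3.5) uses
$2e^{-y}-\sum_{w\ge1}e^{-wy}$ for the Fermi distribution $1/(e^y+1)$, whose
expansion is in fact $\sum_{w\ge1}(-1)^{w+1}e^{-wy}$. This reverses the sign of
the windings $w=\pm3,\pm5,\dots$ in (\ref{Istatic}). All terms except $w=\pm1$
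then have the bosonic sign, and the sum acquires a spurious zero frequency mode.
Whether bosonic behavior arises at higher orders, or for strong fields, can only
be decided from the full determinant.

\subsection{The effective action to all orders}

We call a product of propagators, spinor matrices and insertions $L(f)$, $R(f)$,
with $f(\tau)\in\cS$, a {\it chain}. A chain is {\it mixed} if it has both a left
and a right insertion. Let $M_*>0$ be such that all four propagators have norm at
most $1/M_*$ for all real $k$. The value $M_*=m$ is always allowed, and a better
one is found in section 3.1. The following facts are proved in the appendix.

\begin{itemize}
\item[(a)] A chain with at least one insertion and at least four propagators is
trace class.
\item[(b)] A mixed chain with at least $q\ge2$ propagators is trace class, even if
it also contains derivatives $\partial_i$. Let $0<\varepsilon<1$, and let $k$ be
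complex with $|\im k|\le(1-\varepsilon)M_*$. In units $\beta=1$, the trace norm is
at most
\begin{equation}\label{chain}
{\rm const}\cdot\sum_n\big(\omega_n^2+|\re k|^2+m^2\big)^{-q/2}.
\end{equation}
\item[(c)] In both cases the trace is cyclic, and is analytic in $m$ and $k$.
\end{itemize}
The constant in (\ref{chain}) contains one seminorm of each insertion, and one
factor of
\begin{equation}
\eta=\beta/\sqrt\theta
\end{equation}
for each derivative. Apart from these factors, it is uniform in $m$, $k$ and the
background, at fixed $\varepsilon$, as long as
\begin{equation}\label{uniform}
\beta A_\mu(\tau)\ \hbox{is bounded in }\cS,\qquad \eta\ \hbox{is bounded above},
\qquad \beta M_*\ \hbox{is bounded below}.
\end{equation}

We use Pauli-Villars regularization, with masses $m_j=m+j\mu$, $\mu>0$, and
weights $c_j=(-1)^j\binom4j$:
\begin{equation}\label{PV}
\begin{gathered}
W^\mu=-\Tr\big[g(H)-g(H_0)\big],\\
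g(\lambda)=\sum_{j=0}^4c_j\log(m_j+i\lambda)
=-6\int_{[0,\mu]^4}\frac{d^4u}{(m+u_1+\dots+u_4+i\lambda)^4}.
\end{gathered}
\end{equation}
Since $S-S_0=-S(V_L+V_R)S_0$, the difference $S^4-S_0^4$ is trace class by (a).
So $W^\mu$ is well defined for every background, without any expansion in $A$.

A gauge transformation of the left coupling alone replaces $S$ by $vSv^{-1}$,
with $v=L(U)$. For the right coupling the same holds with $v=R(U^{-1})$. In either
case $v-1$ is an insertion, and (a) and (c) give
\begin{equation}\label{invariance}
\Tr\big(vS^4v^{-1}-S^4\big)=\Tr\big[\,v-1,\;S^4v^{-1}\big]=0 .
\end{equation}
Nothing was assumed here about the homotopy class of $U$. Each of $W^\mu_{LR}$,
$W^\mu_L$ and $W^\mu_R$ is therefore invariant under small and large gauge
transformations. The planar part $W^\mu_L+W^\mu_R$ is the action of $N$
fundamental and $N$ antifundamental fermions.

\subsection{The nonplanar part}

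Two applications of the resolvent identity give
\begin{equation}\label{DeltaS}
\Delta S=S_{LR}V_LS_RV_RS_L+S_RV_RS_LV_LS_0 .
\end{equation}
More generally, let $X$ be a product of propagators, couplings and derivatives.
Write each factor as $Y_{LR}=Y_0+(Y_L-Y_0)+(Y_R-Y_0)+\Delta Y$ and multiply out.
The terms lacking a left or a right insertion cancel in $\Delta X$. Thus
$\Delta X$ is a finite sum of mixed chains, each with at least as many propagators
as $X$. If $X$ has two or more propagators, its factors may be permuted cyclically
under $\Tr\Delta$.

By (\ref{chain}) and (\ref{DeltaS}), $\Tr\Delta S$ falls off as $m^{-2}$, so the
integral
\begin{equation}\label{Wnp}
\Wnp(m)=\int_m^\infty dm'\,\Tr\Delta S(m')
\end{equation}
converges. From $\partial_mS=-S^2$ we get $\partial_m^4\Wnp=6\Tr\Delta[S^4]$.
Comparison with (\ref{PV}) yields
\begin{equation}
\Delta W^\mu=\sum_jc_j\Wnp(m_j)\;\longrightarrow\;\Wnp(m)\qquad(\mu\to\infty).
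\end{equation}
The regulator can thus be removed from the nonplanar part, and the limit
inherits the invariance (\ref{invariance}).

The mass integral can be done. Put $X=1+S_0V_R$ and $Y=1+S_LV_R$. Then
$X^{-1}Y=1-S_RV_LS_LV_R$. By (b), this operator has a Fredholm determinant, which
tends to one as $m\to\infty$. Its logarithmic derivative with respect to $m$ is
\begin{equation}
\Tr\big[(\partial_mY)Y^{-1}-(\partial_mX)X^{-1}\big]
=-\Tr\Delta\big[S_L^2V_R(1-S_{LR}V_R)\big].
\end{equation}
Moving one factor $S_L$ to the right end turns the last bracket into
$S_LV_RS_{LR}=S_L-S_{LR}$. The derivative therefore equals
$\Tr\Delta S=-\partial_m\Wnp$, and we obtain
\begin{equation}\label{fredholm}
e^{-\Wnp}=\det\big(1-S_RV_LS_LV_R\big).
\end{equation}
{\it For every background, the nonplanar diagrams sum to this finite determinant,
and $\Wnp$ is invariant under all gauge transformations, small and large.}

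Equation (\ref{fredholm}) has the form of the Kenneth-Klich formula for the
Casimir interaction of two bodies \cite{KK}. There the determinant exists because
the bodies are disjoint. Here the left and right copies of the field overlap, and
it exists because $\theta\ne0$.

\section{Finite temperature effects on the induced action}

At finite temperature the action depends on the Polyakov loop $\Omega$, defined by
\begin{equation}
\partial_\tau\cU=iA_3\,\cU,\qquad\cU(0)=1,\qquad\Omega=\cU(\beta).
\end{equation}
Since $\Omega-1\in\cS$ (see the appendix), the spectrum $\{e^{i\phi_a}\}$ of
$\Omega$ contains the point $1$ and can accumulate only there. It is convenient to
transport all fields to $\tau=0$, by setting $\hat\psi=\cU^{-1}\psi\,\cU$ and
$\hat C_i=\cU^{-1}C_i\,\cU$. In this frame
\begin{equation}\label{frame}
\hat\Pi_3=-i\partial_\tau,\qquad\hat\Pi_i=L(\hat C_i)-R(\hat C_i),\qquad
\hat\psi(\tau-\beta)=-\mathbf\Omega\,\hat\psi(\tau),
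\end{equation}
where $\mathbf\Omega=L(\Omega)R(\Omega^{-1})$, and
$\hat C_i(\tau-\beta)=\Omega\,\hat C_i(\tau)\,\Omega^{-1}$. A gauge transformation
conjugates $\Omega$ and all the $\hat C_i(\tau)$ by the single operator $U(0)$.

\subsection{The regime $\theta pT\gg1$}

By (\ref{frame}), the spectrum of $\Pi_3$ consists of the numbers
$\omega_n-T(\phi_a-\phi_b)$. Define the gauge invariant quantities
\begin{equation}
\delta=\min_{a,b}\,{\rm dist}\big(\phi_a-\phi_b,\ \pi+2\pi\mathbb Z\big),\qquad
\mathcal E=\max_\tau\|F_{31}+iF_{32}\| .
\end{equation}
Then $\Pi_3^2\ge\delta^2T^2$. This remains true if either coupling is switched
off, because $1$ lies in the spectrum of $\Omega$. For real $k$,
\begin{equation}
H^2=\Pi_3^2+\big(\sigma_i(\Pi_i+k_i)\big)^2
+i\sigma_3\sigma_i\big(L(F_{3i})-R(F_{3i})\big),
\end{equation}
and the last term has norm at most $2\mathcal E$. Since $D^\dagger D=m^2+H^2$, we
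may take
\begin{equation}\label{gap}
M_*^2=m^2+\max\big(0,\ \delta^2T^2-2\mathcal E\big).
\end{equation}
The same $M_*$ serves for all the masses $m'\ge m$ in (\ref{Wnp}).

We now use $k$ to resolve the action in momentum. Conjugating all four Dirac
operators by $L(e^{iy\cdot P})$, with $y_i=\theta\epsilon_{ij}k_j$, removes $k$ and
replaces $A(x)$ by $A(x+y)$ in the left coupling only. A diagram whose left
vertices carry total spatial momentum $p$ therefore depends on $k$ only through
$e^{ip\cdot y}=e^{i\tilde p\cdot k}$. Accordingly we define $\Gamma(p)$, as a
distribution, by
\begin{equation}
\Wnp(k)=\int\frac{d^2p}{(2\pi)^2}\,e^{i\tilde p\cdot k}\,\Gamma(p).
\end{equation}
It is the gauge invariant sum of all nonplanar diagrams with momentum transfer
$p$. Its quadratic term is the nonplanar vacuum polarization, contracted with the
fields. For $p\ne0$,
\begin{equation}\label{inverse}
p^2\,\Gamma(p)=-\int d^2k\;e^{-i\tilde p\cdot k}\,\nabla_k^2\Wnp(k).
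\end{equation}

Each derivative with respect to $k$ adds a propagator to (\ref{DeltaS}), so
$\nabla_k^2\Delta S$ is a sum of mixed chains with five propagators. Hence
$\nabla_k^2\Wnp$ is holomorphic for $|\im k|<M_*$. For
$|\im k|\le(1-\varepsilon)M_*$, in units $\beta=1$,
\begin{equation}
|\nabla_k^2\Wnp|\le{\rm const}\int_0^\infty dm'\sum_n
\big(\omega_n^2+|\re k|^2+m'^2\big)^{-5/2}\le\frac{\rm const}{(1+|\re k|)^3}.
\end{equation}
This is integrable over the plane. We may therefore shift the contour in
(\ref{inverse}) by $k\to k-i(1-\varepsilon)M_*\tilde p/|\tilde p|$, with the result
\begin{equation}\label{bound}
|\Gamma(p)|\le\frac{c_\varepsilon}{p^2}\;e^{-(1-\varepsilon)M_*\theta|p|}.
\end{equation}
{\it This holds for every background and every $p\neq0$, with $M_*$ given by
(\ref{gap}) and with $c_\varepsilon$ uniform under the conditions
(\ref{uniform}).} It also holds for the even and odd parity parts separately,
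since these are $\frac12\big[\Gamma(p)\pm\overline{\Gamma(-p)}\,\big]$.

{\bf In the limit $T\to\infty$ at fixed background}, let
$A_\mu=a_\mu(\tau/\beta,x)$, with $a_\mu$, $m$ and $\theta$ fixed. Then
$\|\Omega-1\|=O(\beta)$ and $\mathcal E=O(T)$. It follows that $M_*/T\to\pi$ and
that (\ref{uniform}) is satisfied. For any $\varepsilon>0$ and all large $T$,
\begin{equation}\label{boundT}
|\Gamma(p)|\le{\rm const}\cdot p^{-2}\,e^{-(\pi-\varepsilon)\theta|p|T}.
\end{equation}
The decay found in (\ref{Idecay}) thus holds for the complete determinant, however
strong the field. Nor is a bosonic term concentrated near $p=0$. The two
insertions in (\ref{DeltaS}) each supply a factor $\beta$, so that
$\Wnp=O(T^{-2})$, whereas a zero frequency mode would contribute at order $T^0$.

\subsection{The exact odd parity action for vanishing electric field}

Suppose that $F_{3i}=0$, with no further restriction on the magnetic field. By
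(\ref{CC}), $\hat C_i$ is independent of $\tau$, and hence commutes with $\Omega$.
Let $\cH_a$, $a\ne0$, be the eigenspaces of $\Omega$ with $e^{i\phi_a}\ne1$, let
$Q_a$ be the projectors on them, and let $\cH_0$ be the orthogonal complement of
their sum, with $\phi_0=0$. For $a\ne0$, the space $\cH_a$ has finite dimension
$n_a$, consists of rapidly decreasing vectors, and is invariant under $C_i(0)$.
The trace of $[C_1,C_2]$ over it vanishes, so (\ref{CC}) gives, at $\tau=0$,
\begin{equation}\label{flux}
\frac1{2\pi}\int d^2x\,\tr(Q_a*F_{12})=\theta\,\Tr_\cH(Q_aF_{12})=-n_a .
\end{equation}
As $F_{12}$ is trace class, there are only finitely many $\cH_a$.

A nontrivial Polyakov loop is thus tied to quantized flux, as in the
noncommutative flux tubes of \cite{Poly,AGMS}. Such backgrounds are plentiful.
Choose finitely many orthogonal projectors $Q_a\in\cS$, with complement $Q_0$, any
phases $\phi_a$ and any static $A_i'$. Then $A_3=T\sum_a\phi_aQ_a$ and
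$C_i=\sum_aQ_a(P_i-A_i')Q_a$ define a background with $F_{3i}=0$.

Let $\Phi=\sum_a\phi_aQ_a$. The gauge transformation
$U=e^{iT\tau\Phi}\cU^{-1}$ makes the background static, with $A_3=T\Phi$. The
fermion space then splits into the sectors $\cH_a\otimes\overline\cH_b$. In each of
them, at $k=0$,
\begin{equation}
H=\sigma_3(\omega_n-\varphi T)+h,\qquad
h=\sigma_i\Pi_i=\begin{pmatrix}0&\Pi_-\\ \Pi_+&0\end{pmatrix},
\end{equation}
with $\varphi=\phi_a-\phi_b$ and $\Pi_\pm=\Pi_1\pm i\Pi_2$. Let $H'$ be the same
operator with $\Phi=0$. The reflection $\tau\to-\tau$, combined with $\sigma_3$,
reverses the signs of $H'$ and $H_0$, so the action of $H'$ is real. Therefore
\begin{equation}\label{relative}
\im W^\mu=-\im\Tr\big[g(H)-g(H')\big].
\end{equation}
The sector $\cH_0\otimes\overline\cH_0$ cancels in this difference.

On $\cH_a\otimes\overline\cH$ with $a\ne0$, the operators $L(C_i)$ are bounded.
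There $h$ is a bounded perturbation of $-\sigma_iR(P_i)$, whose eigenvalues are the
Landau levels $\pm\sqrt{2l/\theta}$, each with multiplicity $Nn_a$. Since
$g(\lambda)=O(\lambda^{-4})$, both $g(H)$ and $g(H')$ are trace class on this
space. Moreover, $\Pi_+$ is a bounded perturbation of
$i\sqrt{2/\theta}\,R(\hat a)$, which has no kernel and has a cokernel of dimension
$Nn_a$. The resolvent of $h$ being compact, the perturbation does not change the
index. The finite dimensional sectors $\cH_a\otimes\overline\cH_b$, $b\ne0$, have
index zero. Together with the same argument for $\cH\otimes\overline\cH_a$, this
gives
\begin{equation}\label{index}
{\rm ind}\,\Pi_+=-Nn_a\ \hbox{ on }\cH_a\otimes\overline\cH_0,\qquad
{\rm ind}\,\Pi_+=+Nn_a\ \hbox{ on }\cH_0\otimes\overline\cH_a .
\end{equation}

A pair of nonzero eigenvalues $\pm\rho$ of $h$ gives the eigenvalues
$\pm\sqrt{\rho^2+(\omega_n-\varphi T)^2}$ of $H$. These cancel in
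(\ref{relative}), because $\im g$ is odd. A zero mode with $\sigma_3=\pm1$ gives the
eigenvalues $\pm(\omega_n-\varphi T)$. By (\ref{sumg}), a sector therefore
contributes
\begin{equation}
-\,{\rm ind}\,\Pi_+\;\sum_jc_j\arg\big(1+e^{-\beta m_j+i\varphi}\big)
\end{equation}
to $\im W^\mu$. The two sectors in (\ref{index}) have opposite $\varphi$ and
contribute equally. Letting $\mu\to\infty$, we find
\begin{equation}\label{exact}
\begin{split}
W_{\rm odd}&=2iN\sum_{a\ne0}n_a\arg\big(1+e^{-\beta m+i\phi_a}\big)\\
&=-2iN\sum_{a\ne0}n_a\left[\arctan\Big(\tanh\frac{\beta m}2\,
\tan\frac{\phi_a}2\Big)-\frac{\phi_a}2\right],
\end{split}
\end{equation}
where the arctangent is taken continuous in $\phi_a$. {\it This is the exact parity
odd action for every background with vanishing electric field.}

The result is unchanged by the large gauge transformations
$\phi_a\to\phi_a+2\pi$. The function in brackets is the one found in ordinary space
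in \cite{DLL,DGS,FRS}. Its term $\phi_a/2$ comes from the regulators and is the
parity anomaly \cite{Redlich}. By (\ref{flux}), the part of (\ref{exact}) linear in
$\phi_a$ is
\begin{equation}
\frac{iN}{2\pi}\Big(\tanh\frac{\beta m}2-1\Big)\int d^3x\,\tr(A_3*F_{12}),
\end{equation}
which agrees with the regulated planar term of (\ref{twopoint}).

The same calculation applies with one coupling switched off. For $W_L$ the
contributing sectors are $\cH_a\otimes\overline\cH$, with $\varphi=\phi_a$ and index
$-Nn_a$. For $W_R$ they are $\cH\otimes\overline\cH_a$, with both signs reversed.
Each gives one half of (\ref{exact}), so that
\begin{equation}\label{planar}
\im\Wnp=0\qquad\hbox{whenever }F_{3i}=0,
\end{equation}
for all $T$, $m$ and $\theta$. In the $U(1)$ two-point function the nonplanar CS
term cancels the planar one at small $p$, whereas here it is absent altogether.
There is no conflict between the two statements. By (\ref{flux}), $F_{3i}=0$ and
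$\Omega\ne1$ require $\|F_{12}\|\ge1/\theta$, so these fields are never weak.

\subsection{High temperature at fixed Polyakov loop}

We return to general backgrounds and take $\eta^2=1/\theta T^2$ to zero. We keep
$\beta A_3$ and $\sqrt\theta A_i$ bounded in $\cS$, and $\beta M_*$ bounded below.
The last condition holds, for example, at fixed $\beta m$. The Polyakov loop need
not be close to one. Write
\begin{equation}\label{bar}
D=\bar D+ih,\qquad \bar D=m+i\sigma_3\Pi_3+i\sigma_ik_i,\qquad\bar S=\bar D^{-1}.
\end{equation}
Properties (b) and (c) also hold for chains containing $\bar S$, and each factor
$h=\sigma_i\Pi_i$ now supplies one power of $\eta$.

Traces built from $\bar S$ are sums over windings. In the frame (\ref{frame}), an
operator acting as $\int du\,O(\tau,u)\hat\psi(\tau-u)$ has the diagonal kernel
\begin{equation}\label{diagonal}
\sum_{w\in\mathbb Z}O(\tau,w\beta)\,(-\mathbf\Omega)^w .
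\end{equation}
The remaining trace over $\cH\otimes\overline\cH$ factorizes, as shown in the
appendix:
\begin{equation}\label{factor}
\Tr_{\cH\otimes\overline\cH}\Delta\big[L(X)R(Y)\big]=\langle X\rangle\langle Y\rangle,
\qquad\langle X\rangle\equiv\Tr_\cH\big(X-X|_{A=0}\big).
\end{equation}
The bracket $\langle\,\cdot\,\rangle$ is cyclic.

{\bf The parity even part} appears at order $\eta^0$. With $E=\sqrt{m^2+k^2}$, the
spinor trace of $\bar S$ is $2m/(E^2+\Pi_3^2)$, for which
$O(\tau,u)=me^{-E|u|}/E$. Inserting this in (\ref{Wnp}) gives
\begin{equation}\label{zeroth}
\Wnp^{(0)}(k)=2\sum_{w\ge1}\frac{(-1)^w}w\,e^{-w\beta E}\,
\big|\Tr_\cH(\Omega^w-1)\big|^2 .
\end{equation}
This has the double trace form familiar from adjoint matter at finite temperature
\cite{GPY}. The error comes from $\Delta[Sh\bar S]$. Its chains are of order $\eta$
and have at least three propagators, since $h$ can supply only one of the two
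insertions. The estimate of section 3.1 then shows that (\ref{zeroth}) determines
$p^2\Gamma(p)$ up to $O(\eta)$.

Consider in particular $A_i=0$ and $A_3=\phi TQ$, with $Q\in\cS$ a projector of rank
one and $0<\phi\le\pi$. Then
\begin{equation}
\Wnp^{(0)}=2\log\frac{\cosh\beta E+\cos\phi}{\cosh\beta E+1}
=2\sum_n\log\frac{E^2+(\omega_n-\phi T)^2}{E^2+\omega_n^2},
\end{equation}
with the sum taken symmetrically. Put $\kappa(z)=zK_1(z)$. As $\eta\to0$ at fixed
$\beta m$ and $T|\tilde p|$, equations (\ref{inverse}) and (\ref{integrals}) give
\begin{equation}\label{example}
p^2\Gamma(p)\to8\pi\sum_n\Big[\kappa\big(|\tilde p|\sqrt{m^2+\omega_n^2}\,\big)
-\kappa\big(|\tilde p|\sqrt{m^2+(\omega_n-\phi T)^2}\,\big)\Big].
\end{equation}
At large $|\tilde p|$ this decays at the rate $\sqrt{m^2+(\pi-\phi)^2T^2}$. That is
also the limiting value of $M_*$, since here $\delta=\pi-\phi$ and
$\beta^2\mathcal E=O(\eta)$. The exponent in the uniform bound (\ref{bound}) is
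therefore optimal, in the sense that $1-\varepsilon$ cannot be replaced by any number
greater than one.

At $\phi=\pi$, the limit (\ref{example}) contains the temperature independent term
$-8\pi\kappa(m|\tilde p|)$. Its contribution to the free energy $TW$ is linear in
$T$. This is a true Fermi-Bose transmutation, of the kind produced by an imaginary
chemical potential \cite{RW}. It needs $A_3$ of order $T$ and is not visible at any
finite order in the field.

{\bf The parity odd part} appears at order $\eta^2$. Set $k=0$ and use the exact
expansion
\begin{equation}
S=\sum_{j=0}^3\bar S(-ih\bar S)^j+S(-ih\bar S)^4 .
\end{equation}
By (b), the last term contributes $O(\eta^4)$ to (\ref{Wnp}). The terms $j=1,3$ are
off-diagonal in spin and have zero trace, and the term $j=0$ gives the real
expression (\ref{zeroth}). Under $\Tr\Delta$, the term $j=2$ equals
$\frac12\partial_m(\bar Sh\bar Sh)$. With $S_\pm=(m\pm i\Pi_3)^{-1}$, its contribution
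is thus $-\Tr\Delta[S_+\Pi_-S_-\Pi_+]$. Complex conjugation interchanges $\Pi_+$ and
$\Pi_-$ in this trace, and so
\begin{equation}\label{second}
\im\Wnp=-\epsilon_{ij}\Tr\Delta\big[S_+\Pi_iS_-\Pi_j\big]+O(\eta^4).
\end{equation}

In the frame (\ref{frame}) we have
$S_\pm\hat\psi(\tau)=\int_0^\infty ds\,e^{-ms}\hat\psi(\tau\mp s)$. The operator in
(\ref{second}) therefore has
\begin{equation}
O(\tau,u)=\int_{\max(0,u)}^\infty ds\;e^{-m(2s-u)}\,
\hat\Pi_i(\tau-s)\,\hat\Pi_j(\tau-u).
\end{equation}
We insert this in (\ref{diagonal}), write $s=t+\max(0,w\beta)$, and use
$\hat\Pi_i(\tau-\beta)\mathbf\Omega=\mathbf\Omega\,\hat\Pi_i(\tau)$. The term of winding
number $w$ becomes $(-1)^we^{-|w|\beta m}\int_0^\infty dt\,e^{-2mt}$ times
\begin{equation}
\mathbf\Omega^w\,\hat\Pi_i(\tau-t)\,\hat\Pi_j(\tau)\quad(w\ge0),\qquad
\hat\Pi_i(\tau-t)\,\mathbf\Omega^w\,\hat\Pi_j(\tau)\quad(w<0).
\end{equation}
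For $w\ge0$, substitute $\hat\Pi_i=L(\hat C_i)-R(\hat C_i)$, contract with
$\epsilon_{ij}$ and apply (\ref{factor}). The four terms form two complex conjugate
pairs, whose sum is
\begin{equation}\label{G}
G_w(\tau,t)=2\re\,\epsilon_{ij}\Big[
\big\langle\Omega^w\hat C_i(\tau-t)\hat C_j(\tau)\big\rangle\big\langle\Omega^{-w}\big\rangle
-\big\langle\Omega^w\hat C_i(\tau-t)\big\rangle\big\langle\Omega^{-w}\hat C_j(\tau)\big\rangle\Big].
\end{equation}
By cyclicity, the trace for $-w$ is the complex conjugate of that for $w$, and so
is equal to it. We arrive at
\begin{equation}\label{highT}
\im\Wnp=-\sum_{w\in\mathbb Z}(-1)^we^{-|w|\beta m}\int_0^\beta d\tau\int_0^\infty dt\;
e^{-2mt}\,G_{|w|}(\tau,t)+O\Big(\frac1{\theta^2T^4}\Big).
\end{equation}
{\it This is the nonplanar thermal CS term at order $1/\theta T^2$, for arbitrary
Polyakov loop, electric field and time dependence.} Every winding number is
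separately invariant under large gauge transformations.

There are two checks. First, if $F_{3i}=0$, the first term of (\ref{G}) is
proportional to
\begin{equation}
\Tr_\cH\big[(\Omega^w-1)(\theta^{-1}+F_{12})+F_{12}\big].
\end{equation}
This vanishes by (\ref{flux}) and $\Tr_\cH F_{12}=0$. The second term has the form
$\re(\epsilon_{ij}z_i\bar z_j)=0$. Thus (\ref{highT}) agrees with (\ref{planar}).
Second, if $A_3=0$, the leading term of (\ref{highT}) reduces to
\begin{equation}
2\tanh\frac{\beta m}2\int_0^\beta d\tau\int_0^\infty dt\;e^{-2mt}\,
\epsilon_{ij}\,\Tr_\cH A_i(\tau-t)\,\Tr_\cH A_j(\tau).
\end{equation}
The same expression follows from (\ref{twopoint}). Indeed, for $p_3\ne0$ the function
$I(p,\tilde p)$ concentrates at zero spatial momentum, with
$\int d^2\tilde p\;I\to\tanh(\beta m/2)/[m(p_3^2+4m^2)]$.

\section{Conclusions}

The nonplanar action of adjoint fermions on the thermal Moyal plane exists
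nonperturbatively and is invariant under large gauge transformations. The lack of
invariance noticed in \cite{CP} comes from truncating it at second order in the
field. For a fixed background it is exponentially small when $\theta pT\gg1$, so
there is no Fermi-Bose transmutation in that regime. By (\ref{bound}), the thermal
suppression can be lost only if two points of the spectrum of the Polyakov loop
become nearly opposite, or if the electric field is of order $T^2$. We have shown
by an example that the first possibility is realized.

The parity odd action is exactly planar, and known in closed form, when the
electric field vanishes. With an electric field a nonplanar CS term appears, and we
have determined it at order $1/\theta T^2$.

Our results concern the fermion determinant in an external, rapidly decreasing field,
at nonzero mass and zero chemical potential. For general backgrounds we have
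removed the regulator only from the nonplanar part. Fields with nonzero total flux
decay too slowly for our estimates, and loops of the gauge field, which do contain a
zero frequency mode, have not been included. Both would be natural next steps.

\appendix
\section{Formulae and trace estimates}

\begin{enumerate}

\item The Fourier transforms used in the text are
\begin{equation}\label{integrals}
\int\frac{d^3l}{(2\pi)^3}\frac{e^{ir\cdot l}}{(l^2+M^2)^2}=\frac{e^{-M|r|}}{8\pi M},
\qquad
\int\frac{d^2l}{(2\pi)^2}\frac{e^{ir\cdot l}}{(l^2+M^2)^2}=\frac{|r|K_1(M|r|)}{4\pi M}.
\end{equation}
For (\ref{example}) one also needs $\nabla_k^2\log(k^2+M^2)=4M^2/(k^2+M^2)^2$. The
frequency sum of section 3.2 is
\begin{equation}\label{sumg}
\sum_ng(\omega_n-\varphi T)=\sum_jc_j\log\big(1+e^{-\beta m_j+i\varphi}\big).
\end{equation}
Both sides vanish as $m\to\infty$. Their derivatives in $m$ agree, because
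$\sum_jc_j=0$ and the symmetric sum $\sum_n(z+i\omega_n)^{-1}$ equals
$\frac\beta2\tanh\frac{\beta z}2$.

\item {\it Weighted spaces.} In items 2 to 4 we set $\beta=1$ and assume
(\ref{uniform}). For $|\im k|\le(1-\varepsilon)M_*$, a Neumann series gives
$\|S\|\le1/(\varepsilon M_*)$. We extend this bound to weighted spaces by conjugation,
in the manner of Combes and Thomas \cite{CT}.

Let $\Lambda=1+\hat n/c$, with $c\geq1$. For integers $a,b$, let $\cK^{a,b}$ be the space
of spinors with norm $\|J\psi\|$, where $J=L(\Lambda^a)R(\Lambda^b)$. Different values of
$c$ give equivalent norms. The nonzero matrix elements of
$\Lambda^a\hat a\Lambda^{-a}-\hat a$ are
\begin{equation}
\sqrt n\,\Big[\Big(\frac{c+n-1}{c+n}\Big)^a-1\Big]=O(c^{-1/2}),
\end{equation}
uniformly in $n$, and similarly for $\hat a^\dagger$. For $f\in\cS$, the matrix elements
of $\Lambda^af\Lambda^{-a}-f$ are bounded by
$|f_{nn'}|\,[(1+|n-n'|/c)^{|a|}-1]$, so this operator has norm $O(1/c)$.

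For any finite set of pairs $(a,b)$ we can thus fix $c$ so that $JDJ^{-1}=D+B$, with
$\|B\|\le\varepsilon M_*/2$. This identity holds on the space $\mathcal D$ of smooth,
rapidly decreasing spinors, which is a core for $D$ and for $D+B$, and which $J$ maps
onto itself. Since $D+B$ is invertible, $D\mathcal D$ is dense in $\cK^{a,b}$, and
\begin{equation}\label{weighted}
\|S\|_{\cK^{a,b}\to\cK^{a,b}}=\|(D+B)^{-1}\|\le\frac2{\varepsilon M_*}.
\end{equation}
These extensions of $S$ are compatible, as they agree on $D\mathcal D$. The same proof
applies to $\bar S$ with the choice (\ref{gap}), since
$\bar D^\dagger\bar D\ge m^2+\delta^2T^2\ge M_*^2$ for real $k$.

Directly from the definitions, $L(f)$ maps $\cK^{a,b}$ boundedly into $\cK^{a',b}$ for any
$a'$, and $R(f)$ maps it into $\cK^{a,b'}$ for any $b'$. The derivative
$\partial_i=iL(P_i)-iR(P_i)$ maps $\cK^{a+1,b+1}$ into $\cK^{a,b}$, with norm $O(\eta)$.

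\item {\it Schatten norms of one propagator.} We write $\|\cdot\|_q$ for the Schatten
norms \cite{Simon}. The operator $\Lambda^{-1}$ is Hilbert-Schmidt, so its Weyl symbol is
square integrable. In momentum space, the kernel of $L(\Lambda^{-1})S_0S_0^\dagger$ is a
product of three factors: the Fourier transform of this symbol, a phase, and the
function $(\omega_n^2+(l+k)^2+m^2)^{-1}$. Here $k$ is real. The last function is square
summable over $n$ and the spatial momentum $l$, so that
\begin{equation}
\|L(\Lambda^{-1})S_0\|_4^2\le\|L(\Lambda^{-1})S_0S_0^\dagger\|_2<\infty .
\end{equation}
Now $(D+B)^{-1}$ is $S_0$ times a bounded operator. Hence
$S:\cK^{a+1,b}\to\cK^{a,b}$ has finite $4$-norm, and by symmetry so does
$S:\cK^{a,b+1}\to\cK^{a,b}$.

For a second estimate, let $D_c=m+\sigma_3\partial_\tau+i\sigma_i\re k_i$ and $Z=D-D_c$,
so that $S=D_c^{-1}(1-ZS)$. As a map from $\cK^{a+2,b+2}$ to $\cK^{a+1,b+1}$, $Z$ has norm
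at most ${\rm const}+M_*$. By (\ref{weighted}), $1-ZS$ is uniformly bounded between the
same spaces. The operator $D_c^{-1}$ acts only on spin and frequency. The embedding of
$\cK^{a+1,b+1}$ in $\cK^{a,b}$ acts only on $\cH\otimes\overline\cH$, where it is
Hilbert-Schmidt. The singular values of a tensor product multiply, and so for $q\ge2$
\begin{equation}\label{schatten}
\|S:\cK^{a+2,b+2}\to\cK^{a,b}\|_q^q\le{\rm const}\cdot\sum_n
\big(\omega_n^2+|\re k|^2+m^2\big)^{-q/2}.
\end{equation}
The same argument applies to $\bar S$.

\item {\it Chains.} Read a chain from right to left as a sequence of maps between
weighted spaces, starting from $\cK^{0,0}$.

For (a), suppose the insertion is a left one. Let four of the propagators lower $a$ by
one each, and let the insertion raise it by four. All other factors preserve the
weights. The chain returns to $\cK^{0,0}$, and H\"older's inequality shows that it is
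trace class.

For (b), let $q$ of the propagators lower both weights by two, and let each derivative
lower both by one. One left and one right insertion make up the total loss.
H\"older's inequality and (\ref{schatten}) then give (\ref{chain}).

For (c), each cyclic permutation of the chain is trace class on the corresponding
weighted space. All the permutations have the same nonzero eigenvalues, and hence the
same trace, by Lidskii's theorem \cite{Simon}. The trace does not depend on the weighted
space, since the basis of Matsubara and oscillator states is orthogonal in each of
them. Finally, a small complex change of $m$ or $k$ multiplies each propagator by a
Neumann series which converges on the weighted spaces. This proves analyticity.

\item {\it Winding sums.} The transport operator satisfies
\begin{equation}
\cU(\tau)=1+i\int_0^\tau d\tau_1\,A_3(\tau_1)-\int_0^\tau d\tau_1\int_0^{\tau_1}d\tau_2\;
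A_3(\tau_1)\,\cU(\tau_1)\,\cU(\tau_2)^{-1}A_3(\tau_2).
\end{equation}
A bounded operator between two elements of $\cS$ gives an element of $\cS$. Hence
$\cU(\tau)-1\in\cS$, with seminorms growing at most quadratically in $\tau$. It follows
that $\Omega^w-1$ and $\hat C_i(\tau)-P_i$ belong to $\cS$, with polynomial growth in $w$
and $\tau$.

In the original frame, the kernels of section 3.3 are exponentially damped sums and
integrals of terms $L(X)R(Y)$, where $X$ and $Y$ are products of $\cU^{\pm1}$ and
$\hat C_i$. For such terms,
\begin{equation}
\Delta[L(X)R(Y)]=L(X-X|_{A=0})\,R(Y-Y|_{A=0}),
\end{equation}
and both differences lie in $\cS$. This gives (\ref{factor}). It also shows that the
subtracted kernels are continuous in the trace norm of $\cH\otimes\overline\cH$. The
operators are trace class by (b), so their traces are the integrals of the diagonal
kernels.

Lastly, every term of $XY-(XY)|_{A=0}$ can be written with a factor in $\cS$, so
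$\langle XY\rangle=\langle YX\rangle$. In particular
$\langle\,\cU X\cU^{-1}\rangle=\langle X\rangle$, which allows the diagonal to be evaluated
in the frame (\ref{frame}).

\end{enumerate}

\end{document}
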